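# Semistable compactifications of Hilbert–Blumenthal Kuga–Sato varieties

Claude

*Autonomous unpublished manuscript*

This article concerns Theorem 6.4 of Dimitrov and Tilouine [DT], which compactifies the fibre powers $\mathcal A^s$ of the universal abelian scheme over a Hilbert modular variety $M$. That theorem assumes a fan which is at once smooth, equidimensional over the fan of the base, and polarized. Proposition 6.2 of [DT] supplies an equidimensional fan and a smooth subdivision of it, but the subdivision need not remain equidimensional. Semistability in the usual sense also requires reduced fibres, which is a further condition.

We show that $\mathcal A^s$ always has a semistable compactification, as a proper algebraic space, over every sufficiently fine toroidal compactification of $M$. The level is not raised and no ramified covering is taken. Projectivity is then governed by finitely many one-parameter conditions. It can be achieved for all $s$ when $[F:\mathbb Q]\le 3$, and it is impossible for infinitely many fields $F$.

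The closest earlier result is the theorem of Adiprasito, Liu and Temkin [ALT], conjectured by Abramovich and Karu [AK]. It makes any toroidal morphism semistable after a ramified base change. Künnemann [Kü] treats abelian varieties over a one-dimensional base, also after base change. Engel, de Gaay Fortman and Schreieder [EGS] avoid base change for monodromy cones attached to regular matroids.

Our Proposition 2.2 is a variant of [ALT, Lemma 3.8], whose method goes back to [KKMS]; we give a full proof. The idea of escaping divisibility conditions by using coprime dilations is due to Liu [Liu]. The constructions of Section 3 and the obstruction of Section 5 appear to be new. The plan is as follows.

1. Fans at the cusps
2. Coloured triangulations
3. Construction of semistable fans
4. Compactifications of the Kuga–Sato varieties
5. An obstruction to projectivity

## 1. Fans at the cusps

References: [DT], [Di].

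### Notation.

Let $F$ be totally real of degree $d\ge2$, with ring of integers $\mathfrak o$, different $\mathfrak d$ and discriminant $\Delta_F$. Put $\mathfrak f^*=\mathfrak f^{-1}\mathfrak d^{-1}$. We fix ideals $\mathfrak c,\mathfrak n$ with $\mathfrak n$ prime to $\mathrm N(\mathfrak{cd})$ and dividing neither $3$ nor $4$. Let $M$ be the fine moduli scheme of level $\Gamma_1^1(\mathfrak c,\mathfrak n)$ and $\mathcal A\to M$ its universal abelian scheme.

We work over $\mathcal R=\mathbb Z[1/\mathrm N(\mathfrak n),\zeta]$, where the order of the root of unity $\zeta$ is the exponent of $\mathfrak o/\mathfrak n$. This étale extension makes all cusps rational.

A cusp determines ideals $\mathfrak b$, $\mathfrak a=\mathfrak{bc}$, $X\supset\mathfrak{ab}$ and a subgroup $U\subset\mathfrak o^\times$ of finite index. By [Di, Prop. 3.3(iv)], $-1\in U$ would force $\mathfrak n\mid4$. Set
$$N=X^*,\quad L=(\mathfrak a^*)^s,\quad Y=\mathfrak b^s,\quad g=ds,\quad C=(F\otimes\mathbb R)_+,\quad N_+=N\cap C .$$
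The group $G=Y\rtimes U$ acts on $C\times L_{\mathbb R}$ by
$$y(q,l)=(q,l+qy),\qquad u(q,l)=(u^2q,ul).$$
The action of $U$ on $\bar C=C/\mathbb R_{>0}$ is free, proper and cocompact. We write $\bar q$ for the class of $q$ in $\bar C$.

The letter $\Sigma$ denotes a smooth $\mathfrak o^\times$-admissible fan of $C$ at each cusp. It defines $\overline M$, with its semi-abelian scheme $\mathfrak G$ and Hodge bundle $\underline\omega$ [DT, Thm. 5.2]. "For $\Sigma$ sufficiently fine" means for all $\Sigma$ refining a suitable fixed fan.

### Semistable fans and polarization functions.

**Definition 1.1.** A *fan over $\Sigma$* is a $G$-stable rational fan $\widetilde\Sigma$ with support $\{0\}\cup(C\times L_{\mathbb R})$ and finitely many orbits, each cone of which projects into a cone of $\Sigma$.

It is *semistable* if every cone is generated by part of a basis of $N\times L$, consisting of vectors $(b,x)$ with $b$ the primitive generator of a ray of $\Sigma$. It is *centred* if it contains $\sigma\times\{0\}$ for all $\sigma\in\Sigma$.

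A *compactification of type $\widetilde\Sigma$* is a proper algebraic space over $\overline M$ extending $\mathcal A^s$, whose completion above each cusp is the quotient by $G$ of the completed torus embedding of $\widetilde\Sigma$.

Let $\mu$ be a symmetric $s\times s$ matrix over $F\otimes\mathbb R$, positive definite at every place. Put
$$\langle y,l\rangle=\operatorname{Tr}({}^ty\,\mu\, l),\qquad Q_q(l)=\langle q^{-1}l,l\rangle .$$
A *polarization function* for $\mu$ is a function $\varphi$, linear on each cone, such that:

- $\varphi(q,l)-Q_q(l)$ is $G$-invariant;
- above each $\sigma\in\Sigma$, $\varphi$ is convex and its domains of linearity are the maximal cones.

For $\mu$ rational and diagonal, these are the twisted functions of [DT], up to a negative factor.

**Definition 1.2.** A vector $b\in N_+$ is *$\mu$-good* if there is $h:L\to\mathbb R$, with $h-Q_b$ periodic under $bY$, whose lower convex hull defines a unimodular triangulation of $L_{\mathbb R}$.

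### Statement of the theorems.

**Theorem 1.3.** *For $\Sigma$ sufficiently fine and every $s\ge1$, there exist a centred semistable fan $\widetilde\Sigma$ over $\Sigma$ and a compactification $\bar f:\overline{\mathcal A^s}\to\overline M$ of that type, with the following properties.*

(i) *The morphism $\bar f$ is semistable. That is, étale locally it is smooth over the scheme defined by equations $x_{i0}\cdots x_{ik_i}=t_i$, where the $t_i$ are equations of the boundary branches of $\overline M$. In particular $\bar f$ is flat with reduced fibres. Over $\mathcal R[1/\Delta_F]$, the space $\overline{\mathcal A^s}$ is smooth and its boundary is a relative normal crossings divisor.*

(ii) *The boundary strata above a cusp are indexed by the $G$-orbits of nonzero cones of $\widetilde\Sigma$.*

(iii) *$\mathfrak G^s$ is a dense open subspace of $\overline{\mathcal A^s}$, and its action on itself extends to $\overline{\mathcal A^s}$.*

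(iv) *One has $\Omega^1_{\overline{\mathcal A^s}/\overline M}(\mathrm{dlog}\,\infty)\cong\bar f^*\underline\omega^{\oplus s}$ and*
$$R^i\bar f_*\Omega^j_{\overline{\mathcal A^s}/\overline M}(\mathrm{dlog}\,\infty)\cong \textstyle\bigwedge^i\big(\operatorname{Lie}(\mathfrak G\otimes\mathfrak c)^{\oplus s}\big)\otimes\bigwedge^j\big(\underline\omega^{\oplus s}\big).$$

**Theorem 1.4.** *Fix $s$, and let $\mu$ have entries in $\mathfrak c$.*

(i) *At each cusp, all vectors of $N_+$ outside finitely many $U$-orbits are $\mu$-good.*

(ii) *For $\Sigma$ sufficiently fine, a semistable fan over $\Sigma$ with a polarization function for $\mu$ exists if and only if all primitive vectors of $N_+$ are $\mu$-good. When this holds at every cusp, the resulting compactification is projective over $\overline M$ and satisfies* (i), (ii) *and* (iv) *of Theorem 1.3.*

(iii) *If $d\le3$, then for each $s$ and for $\Sigma$ sufficiently fine, Theorem 1.3 holds with $\overline{\mathcal A^s}$ a scheme, projective over $\overline M$.*

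**Theorem 1.5.** *Suppose that $\mathfrak{cd}$ has a totally positive generator, and that $\kappa=\Delta_F^{1/d}$ satisfies*
$$d>\kappa^4(41+3\log d).$$
*Then, whatever $\mathfrak n$ and $\Sigma$, no compactification of $\mathcal A$ attached to a semistable fan is projective over $\overline M$, even over $\mathbb C$.*

The inequality holds for all but finitely many fields in an infinite totally real class field tower. Such towers exist [Ma].

## 2. Coloured triangulations

References: [ALT], [AN], [KKMS].

We fix a cusp. In this section $U$ may also be replaced by the trivial group.

### Bases and triangulations.

**Definition 2.1.** A *base* is a simplicial complex $B$ with an action of $U$ and an equivariant map $\pi:V\to N_+$ on its vertex set. We require finitely many orbits of simplices, and that no simplex contain two vertices of the same orbit. Vertices are called *colours*, and $\pi(v)$ is the *period* of $v$.

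We identify a simplex $\sigma$ with the cone $\mathbb R_{\ge0}^\sigma\subset\mathbb R^{(V)}$ and extend $\pi$ linearly. Then $G$ acts on $\mathbb R^{(V)}\times L_{\mathbb R}$, with $y(t,l)=(t,l+\pi(t)y)$.

A *triangulation over $B$* is a $G$-stable simplicial fan $\mathcal T$ with finitely many orbits and support $\{0\}\cup\bigcup_\sigma(\sigma\smallsetminus0)\times L_{\mathbb R}$, whose rays are generated by vectors $(e_v,x)$ with $x\in L$. The colour $v$ is *strict* if no cone contains two distinct $Y$-equivalent rays of colour $v$.

The *multiplicity* of a simplicial cone is the index, in its saturation, of the group spanned by its primitive generators. Let $D(\mathcal T)$ be the largest multiplicity in $\mathcal T$. We call $\mathcal T$ *unimodular* if $D(\mathcal T)=1$. When $B$ is the complex of $\Sigma$, a unimodular triangulation is a semistable fan.

### Heights.

Polarization functions are defined as before, using $Q_{\pi(t)}$. We allow any $U$-invariant real pairing for which all the forms $\langle y,\pi(v)y'\rangle$ are symmetric and positive definite.

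Such a function is determined by its *heights* $h_v(x)=\varphi(e_v,x)$. We call it *centred* if every $h_v$ has a strict minimum at $0$. The triangulation is then centred. We recall three standard facts.

**(H1)** Given equivariant functions $h_v$ on $L$ with $h_v-Q_{\pi(v)}$ periodic under $\pi(v)Y$, the lower convex hulls define a $G$-stable fan with the required support and finitely many orbits. Its cones are indexed by $\sigma\in B$ and $\xi\in Y_{\mathbb R}$: they are spanned by the $(e_v,x)$ with $v\in\sigma$ and $x$ minimizing $h_v(x)-2\langle\xi,x\rangle$. Its restriction to a face depends only on the heights on that face.

If $h_v=Q_{\pi(v)}$ and $\pi(v)$ is not primitive in $N$, then $v$ is strict. Indeed, two vertices of a Delaunay cell always differ by a primitive vector.

**(H2)** One may *pull* the rays of some strict colours, that is, lower their heights slightly, one orbit after another. Every cone then becomes an iterated pyramid over a cone in the remaining colours. The fan is unchanged over any face where it was already simplicial.

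**(H3)** Being a polarization function for $\mathcal T$ amounts to one strict inequality for each orbit of walls. Hence a triangulation polarized for one pairing is polarized for all nearby pairings. For a rational pairing the heights may be taken rational. Sufficiently small changes preserve centredness.

### Change of colours.

Let $\mathcal T$ be a triangulation over $B$, and let $V_0\subset V$ be $U$-stable. Let $B'$ be a base with colours $V'=V_0\sqcup W$, and $a:V'\to\mathbb N^{(V)}$ an equivariant map with $\pi'=\pi\circ a$. We assume that:

- $a(v)=e_v$ for $v\in V_0$;
- for $w\in W$, the support of $a(w)$ contains a strict colour;
- for $\sigma'\in B'$, the union of the supports of the $a(w)$, $w\in\sigma'$, is a simplex of $B$.

**Proposition 2.2.** (a) *The pull-back of $\mathcal T$ by $a$ is refined by a triangulation $\mathcal T'$ over $B'$ with $D(\mathcal T')\le D(\mathcal T)$. It agrees with $\mathcal T$ over the simplices contained in $V_0$, and the colours of $W$ are strict. Centredness is preserved. A polarization function for $\mathcal T$ yields one for $\mathcal T'$, unchanged over $V_0$, and centred if the first one is.*

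(b) *Suppose moreover that:*

- *$D(\mathcal T)>1$, $\mathcal T$ is unimodular over $V_0$, and the colours outside $V_0$ are strict;*
- *the nonzero entries of $a(w)$ are at least $2g$ for $w\in W$;*
- *for each $\sigma'\in B'$, the supports of the $a(w)$, $w\in\sigma'\cap W$, form a chain and contain $\sigma'\cap V_0$.*

*Then one can achieve $D(\mathcal T')<D(\mathcal T)$.*

**Proof.** In $\mathbb R^{(V')}\times\mathbb R^{(V)}\times L_{\mathbb R}$, consider the cones $\sigma'\times\tau$, where $\sigma'\in B'$, $\tau\in\mathcal T$, and the colours of $\tau$ lie in the support of $a(\sigma')$. With their faces they form a fan $\mathcal X$. Put
$$\delta(t',t,l)=a(t')-t .$$
The pull-back of $\mathcal T$ is the trace of $\mathcal X$ on $\ker\delta$.

The rays of $\mathcal X$ are the *old rays* $r=(0,e_v,x)$, with $\delta(r)=-e_v$, and the vectors $\rho_w=(e_w,0,0)$. A *row of colour $w$* is a lattice vector with first component $e_w$ and $\delta\ge0$. We shall make star subdivisions at rows with colours in $W$.

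Call a ray *separated* if no cone contains both it and its translate by a nontrivial element of $G$. Old rays of strict colour are separated. Each subdivision below is made at a row
$$u=\sum\alpha_ju_j,\qquad 0<\alpha_j\le1,$$
where the $u_j$ generate a cone, the *centre*, having a separated ray. No cone contains two translates of the centre, so we subdivide along the whole $G$-orbit at once. The new rays are separated, and separated rays remain so.

A cone $K$ containing the centre is replaced by the cones $K_j$ in which $u$ replaces $u_j$, and
$$\operatorname{mult}K_j=\alpha_j\operatorname{mult}K. \tag{1}$$
The multiplicity of a face divides that of the cone. So the multiplicity of the *carrier* of a point, the smallest cone containing it, never increases.

*Step 1, performed only in case* (b). Choose representatives $\tau$ for the orbits of minimal non-unimodular cones of $\mathcal T$, and treat them in turn. Such a $\tau$ has a colour outside $V_0$, hence a separated ray. By minimality it contains a lattice point
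$$m=\sum_{r\in\tau}\lambda_rr,\qquad 0<\lambda_r<1 .$$
Put $c=-\delta(m)$. The support of $c$ is the set of colours of $\tau$. Its entries are at most $g$, since $\tau$ has at most $g+1$ rays of each colour.

Call $w\in W$ *full* if the support of $a(w)$ contains that of $c$. For each of the finitely many full $w$, the cone $\langle\rho_w,\tau\rangle$ is still intact, because by minimality it contains no earlier centre. Start with $\rho=\rho_w$ and proceed as follows.

(α) Subdivide at $\rho+m$ and replace $\rho$ by $\rho+m$. Now $\delta(\rho)\ge c$.

(β) While $\delta_v(\rho)>c_v$ for some colour $v$ of $\tau$, choose $r\in\tau$ of colour $v$. Subdivide first at $\rho+r$, and then at
$$\rho+m=(1-\lambda_r)\rho+\lambda_r(\rho+r)+\sum_{r'\ne r}\lambda_{r'}r' . \tag{2}$$
Replace $\rho$ by $\rho+r$.

(γ) Subdivide at $\rho+m$ and replace $\rho$ by $\rho+m$.

After each operation $\langle\rho,\tau\rangle$ is a cone, so the next one makes sense. At the end, $\delta(\rho)$ vanishes on the colours of $\tau$.

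Let $p\in\ker\delta$ have a non-unimodular initial carrier $\sigma'\times\tau'$. We claim that the multiplicity of its carrier drops during Step 1.

After translating $p$, let $\tau$ be the first face of $\tau'$ to be treated. The carrier is unchanged until then. Suppose the multiplicity does not drop while $\tau$ is treated. We show by induction that the carrier $K$ is always obtained from $\sigma'\times\tau'$ by replacing each $\rho_w$ by its current value. By separatedness, no nontrivial translate of a centre is a face of such a cone. So only the operations for $w\in\sigma'$ matter.

In (α) or (γ), the new carrier omits a ray of the centre. By (1) it cannot omit a ray of $\tau$. Hence $\rho$ is replaced by $\rho+m$.

In (β), the first subdivision adds $\rho+r$ to $K$ and removes $\rho$, or $r$, or both.

- If only $r$ is removed, the second subdivision lowers the multiplicity, since all coefficients in (2) are less than $1$.
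- If both are removed, the carrier is the facet opposite $\rho$ in $\langle\rho+r,K\smallsetminus r\rangle$. This cone has the multiplicity of $K$, and by (2) it contains a lattice point with non-integral coefficient on $\rho$. The facet therefore has smaller multiplicity.

So only $\rho$ is removed, and the second subdivision leaves the carrier alone. This completes the induction.

Now choose a colour $v$ of $\tau$ as follows. If $\sigma'\cap W$ has non-full members, take $v$ outside the largest of their supports. Otherwise take $v\notin V_0$. In both cases $\delta_v$ vanishes on every row of the final carrier. It equals $-1$ on the rays of $\tau$ of colour $v$. Thus $\delta_v(p)<0$, a contradiction. The claim follows.

*Step 2.* Among the rays which are rows of colour in $W$, choose $\rho$ with $\sum_v\delta_v(\rho)$ maximal. If this sum is positive, choose $v$ with $\delta_v(\rho)>0$. Take $v$ strict if $\rho$ is one of the $\rho_w$; the other rows are separated.

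Subdivide, orbit by orbit, at all the $\rho+r$ with $r$ an old ray of colour $v$ adjacent to $\rho$. Afterwards $\rho$ is adjacent to no old ray of colour $v$. Hence it lies in the carrier of no point of $\ker\delta$, and we delete all cones containing a translate of $\rho$. The new rows have smaller sum, so the process ends.

Every cone $K$ is now spanned by rows with $\delta=0$, vectors $\rho_v$ with $v\in V_0$, and old rays. Its intersection with $\ker\delta$ is spanned by its rows with $\delta=0$ and by the sums $\rho_v+r$, where $\rho_v,r\in K$ and $r$ has colour $v$. These vectors are part of a basis of the group generated by the rays of $K$. The intersection is therefore simplicial, and its multiplicity divides that of $K$.

These intersections form $\mathcal T'$. The bounds on $D(\mathcal T')$ follow, and the colours of $W$ are strict because their rays are separated. No centre lies over $V_0$. If $\mathcal T$ is centred, then $\sigma'\times\{0\}$ is a union of cones of $\mathcal T'$ with rays among the $(e_w,0)$, so it is a cone.

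Finally, each subdivision has a $G$-invariant support function, equal to $-1$ on the new rays and $0$ on the others. Add these to the pull-back of $\varphi$, with rapidly decreasing positive coefficients. Across a wall of $\mathcal T'$, the first of these functions that bends does so convexly. There are finitely many orbits of walls, so we obtain the required polarization function. □

## 3. Construction of semistable fans

### Flexible families.

A finite subset of $N_+$ *surrounds* $\bar q$ if it generates the group $N$ and $q$ is interior to the cone it spans. This is an open condition on $\bar q$.

We consider a space $Z$ with a map $q:Z\to\bar C$ in two cases. Either $Z=\bar C$ and $q$ is the identity, or $Z=[0,1]$, $q$ is constant and $U$ is replaced by the trivial group.

**Definition 3.1.** A *flexible family* on $Z$ consists of a triangulation $\mathcal T$ over a base $B$, a stable set $V_0$ of *frozen* colours, relatively compact open sets $O_v\subset Z$ for $v\in V$, and compact sets $K_v\subset O_v$ for $v\in V_0$. These data are equivariant and satisfy:

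- $\mathcal T$ is unimodular over $V_0$, and the other colours are strict;
- for each $z$, the set $\sigma(z)=\{v:z\in O_v\}$ is a simplex, and the periods of its non-frozen colours surround $q(z)$.

**Proposition 3.2.** *A flexible family can be replaced by a unimodular one with the same frozen colours and the same $K_v$. The triangulation is unchanged over the frozen simplices of the new base. Centredness and polarization functions are carried along as in Proposition 2.2*(a).

**Proof.** It suffices to lower $D(\mathcal T)$ when it exceeds $1$. Choose equivariant continuous functions $\psi_v\ge0$ with $\{\psi_v>0\}=O_v$. For frozen $v$, choose equivariant open sets $O'_v\supset K_v$ with closure in $O_v$.

Given $z$, choose $t$ in the interior of the cone $\sigma(z)$ with $\pi(t)$ in the direction $q(z)$. Let $A_z$ be the set of points of $\mathbb Z^{\sigma(z)}$ within sup-distance $2$ of a large multiple of $t$. Their entries are at least $2g$. They generate $\mathbb Z^{\sigma(z)}$, and $t$ is interior to their cone. Hence $\pi(A_z)$ surrounds $q(z)$.

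Choose a relatively compact open neighbourhood $\Omega_z$ of $z$, disjoint from its other translates, such that:

- $\pi(A_z)$ surrounds every point of $q(\Omega_z)$;
- $\psi_v>\psi_{v'}$ and $\psi_v>0$ on $\Omega_z$ whenever $v\in\sigma(z)$ and $v'\notin\sigma(z)$;
- $\Omega_z$ misses $O'_v$ for every frozen $v\notin\sigma(z)$.

Select finitely many $z$ so that the translates of their $\Omega_z$ cover $Z$. Let $W$ be the set of triples $w=(u,z,\alpha)$, with $u\in U$, $z$ selected and $\alpha\in A_z$. Put $a(w)=u\alpha$ and $O'_w=u\Omega_z$. Let $B'$ be the nerve of all the sets $O'$.

Fix $z'\in Z$. For every $w$ with $z'\in O'_w$, the support of $a(w)$ is an initial segment of $\sigma(z')$, ordered by decreasing $\psi_v(z')$, and is strictly separated by these values from the other colours. These supports thus form a chain. They also contain every frozen $v$ with $z'\in O'_v$. Proposition 2.2(b) applies and gives a flexible family with smaller $D$. □

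The new periods still generate $N$. This is what replaces the ramified base change.

**Lemma 3.3.** *Let a flexible family be given. There are equivariant compact sets $K_v\subset O_v$, for the non-frozen colours $v$, with the following properties.*

(i) *If $Z=\bar C$, every $n\in N_+$ outside finitely many $U$-orbits is an $\mathbb N$-combination of the $\pi(v)$ with $v$ non-frozen and $\bar n\in K_v$.*

(ii) *Suppose $Z=[0,1]$ and $q=\bar b$, with $b$ primitive. There is a neighbourhood $E$ of $\bar b$ such that, for every $z$, every primitive $n\ne b$ with $\bar n\in E$ is an $\mathbb N$-combination of the $\pi(v)$ with $v$ non-frozen and $z\in K_v$.*

**Proof.** If a finite set $A\subset N_+$ generates $N$, then $\mathbb NA$ contains all lattice points of some translate of the cone of $A$. It therefore contains all but finitely many lattice points with direction in a given compact set surrounded by $A$.

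Cover $Z$ by finitely many orbits of compact sets $Z_i$, each contained in the $O_v$ of a fixed set $\sigma_i$ of non-frozen colours whose periods surround $q(Z_i)$. Let $K_v$ be the union of the $Z_i$ with $v\in\sigma_i$. This gives (i). For (ii), take a compact $E$ surrounded by all the $\pi(\sigma_i)$, and shrink it to exclude the finitely many primitive exceptions other than $b$. □

### The long vectors.

Fix $\mu$. Every point of $\bar C$ is surrounded by a finite set of non-primitive vectors: take any surrounding set and replace each $n$ by $2n$ and $3n$. Attach these colours to a small neighbourhood of the point, extract a finite cover modulo $U$, and take the nerve.

Applying (H1) with $h_v=Q_{\pi(v)}$, and then (H2), gives a flexible family on $\bar C$ without frozen colours. Proposition 3.2 turns it into a unimodular family
$$(B,\mathcal T,O_v),$$
with strict colours and a centred polarization function for $\mu$. Choose the $K_v$ by Lemma 3.3(i). We call a primitive vector *exceptional* if it lies in one of the finitely many excluded orbits.

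### The exceptional vectors.

Let $b$ be exceptional and put $A_0=\sigma(\bar b)$. We construct a flexible family on $[0,1]$, with $q=\bar b$, whose frozen colours are:

- those of $A_0$, carrying the triangulation $\mathcal T$, with compact sets $\{0\}$;
- a new colour $v_b$ of period $b$, with compact set $\{1\}$.

Its base is a chain of simplices $A_j\cup A_{j+1}$, $0\le j\le k$, with $A_{k+1}=\{v_b\}$. The periods of each of $A_1,\dots,A_k$ will surround $\bar b$. To the colours of $A_j$ we attach an open interval $I_j\subset[0,1]$. These are chosen so that only consecutive intervals meet, $0\in I_0$, $1\in I_{k+1}$, and $I_1,\dots,I_k$ cover $[0,1]$.

*The polarized construction.* Suppose $b$ is $\mu$-good, and give $v_b$ the heights of Definition 1.2. Take $k=1$. Let $A_1$ have non-primitive periods surrounding $\bar b$, with heights $Q_{\pi(v)}$. Keep the heights of $\mathcal T$ on $A_0$. Apply (H1), then pull the colours of $A_1$. The family obtained is polarized for $\mu$. It is centred if the heights of $v_b$ have a strict minimum at $0$.

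*The general construction.* Give $v_b$ the Freudenthal triangulation for some basis of $L$. It is unimodular and $L$-invariant, and it is the Delaunay triangulation of a positive definite form $Q^{\mathrm{Fr}}$.

Every positive definite form $Q$ on $L_{\mathbb R}$ defines a pairing $Q(by,l)$, which is allowed for colours whose period is a multiple of $b$. Let $A$ be a simplex with $2d+1$ colours, all of period $2b$. By (H1) and (H2) there is a triangulation over $A$, with strict colours and a centred polarization function for $Q$. By (H3) it is also polarized for all nearby forms.

The segment from $Q_b$ to $Q^{\mathrm{Fr}}$ is compact. We therefore find forms
$$Q^0=Q_b,\ Q^1,\ \dots,\ Q^k=Q^{\mathrm{Fr}}$$
and copies $A_1,\dots,A_k$ of $A$, such that $A_j$ carries a triangulation polarized for both $Q^{j-1}$ and $Q^j$. Join $A_j$ to $A_{j+1}$ by (H1), using the pairing of $Q^j$, and pull the rays of a strict side. For $j=0$ this is the pairing of $\mu$. The result is a centred triangulation over the chain, which restricts to the given one over each $A_j$.

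It remains to move the periods. For $1\le j\le k$, let $n_v$ ($v\in A_j$) run through $0$, a basis of $N$, and the negatives of that basis. Choose maps $\beta_v:L\to L$ with
$$\beta_v(0)=0,\qquad \beta_v(x+2by)=\beta_v(x)+n_vy .$$
Put $\beta_v=0$ for frozen $v$. Extend $(e_v,x)\mapsto\beta_v(x)$ linearly on each cone, to a map $\beta$.

The map $l\mapsto\beta(t,l)$ is piecewise affine, with linear parts in a finite set independent of $t$. For a large integer $H$, the map $l\mapsto\beta(t,l)/H$ is thus a contraction. Hence
$$(t,l)\longmapsto\big(t,\ l+\beta(t,l)/H\big)$$
is bijective and carries our fan to an isomorphic fan.

After rescaling the coordinates $t_v$ of the non-frozen colours, this fan is a triangulation with periods $2Hb+n_v$ and rays $(e_v,Hx+\beta_v(x))$. These periods surround $\bar b$. Strictness, centredness and the frozen part are unchanged.

In either construction we now apply Proposition 3.2. This gives a unimodular family on $[0,1]$, over a finite base $B_b$.

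### Gluing.

**Proposition 3.4.** *For $\Sigma$ sufficiently fine there is a centred semistable fan over $\Sigma$.*

*If all exceptional vectors are $\mu$-good, there is also a semistable fan with a polarization function for $\mu$. It is centred if their heights in Definition 1.2 have a strict minimum at $0$.*

**Proof.** Let $b$ run through representatives of the exceptional orbits. Glue to $B$ the $U$-translates of each $B_b$ along the corresponding translates of $A_0$. This gives a base $B^+$ with a unimodular triangulation. It is polarized if the polarized construction was used throughout. All colours are strict, except possibly the translates of the $v_b$.

Choose compact neighbourhoods $E_b$ of the points $\bar b$, as in Lemma 3.3(ii). Take them so small that all their translates are disjoint, and that $E_b$ meets $K_v$, for $v$ a colour of $B$, only if $v\in A_0$. Choose continuous maps $\eta_b:E_b\to[0,1]$ equal to $1$ at $\bar b$ and to $0$ on $\partial E_b$.

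Attach equivariantly a closed subset of $\bar C$ to each colour of $B^+$:

- to a colour $v$ of $B$, the set $K_v$ with the interiors of the translates of the $E_b$ removed;
- to a non-frozen colour $w$ of $B_b$, the set $\eta_b^{-1}(K_w)$;
- to $v_b$, the point $\bar b$.

This family is locally finite. At each point, the attached colours form a simplex of $B^+$. On $\partial E_b$ this holds because the colours of $A_0$ are present at $0\in[0,1]$, and at $\bar b$ because $v_b$ is present at $1$.

By Lemma 3.3, every non-exceptional primitive $n\in N_+$ can be written $\pi(a(n))$, where $a(n)\ge0$ is integral and supported on strict colours attached to $\bar n$. Choose $a(n)$ equivariantly, and put $a(b)=e_{v_b}$.

Every point of $\bar C$ has a neighbourhood which is disjoint from its translates and meets only those closed sets that contain the point. Take $\Sigma$ so fine that each cone lies in such a neighbourhood and the exceptional vectors generate rays. Then Proposition 2.2(a) applies, with $B'=\Sigma$ and $V_0$ the set of translates of the $v_b$. It gives the required fan. □

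## 4. Compactifications of the Kuga–Sato varieties

References: [FC, VI.1], [DT, §6], [Lan], [Ar].

### Algebraization.

We use two known results.

The first is the construction of Faltings and Chai, carried out for Hilbert modular varieties in [DT, §6]; see also [Lan, Thm. 2.15]. It attaches a compactification, projective over $\overline M$, to a fan over $\Sigma$ with a rational polarization function. Equidimensionality plays no part in this construction. For the smooth fan $\widetilde\Sigma''$ of [DT, Prop. 6.2], the resulting scheme $P''$ satisfies Theorem 1.3(iv). It also carries an action of $\mathfrak G^s$, which extends the translations and induces the torus action along the boundary.

The second is Artin's theorem [Ar, Thm. 3.1]. Let $P'$ be of finite type over an excellent Dedekind ring, and let $\widehat P'$ be its completion along a closed subset. Then any formal modification $\widehat P'\to\mathfrak P$ is the completion of a proper morphism of algebraic spaces $P'\to P$, which is an isomorphism off that subset.

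**Lemma 4.1.** *Every semistable fan $\widetilde\Sigma$ over $\Sigma$ is the type of a compactification satisfying* (i), (ii) *and* (iv) *of Theorem 1.3. If $\widetilde\Sigma$ is centred,* (iii) *holds too.*

**Proof.** By [DP], a sequence of smooth star subdivisions turns $\widetilde\Sigma''$ into a refinement $\widetilde\Sigma'$ of $\widetilde\Sigma$. This can be done equivariantly. Indeed, after a barycentric subdivision no cone contains two equivalent rays, and one treats the finitely many orbits of cones in turn.

Let $P'\to P''$ be the corresponding sequence of blow-ups of strata. The action of $\mathfrak G^s$ lifts to $P'$.

The group $G$ acts freely on the nonzero cones of $\widetilde\Sigma$. The quotients of the completed torus embeddings by $G$ thus form a separated formal algebraic space $\mathfrak P$. Étale locally on $\mathfrak P$, the morphism $\widehat P'\to\mathfrak P$ is the completion of a proper birational toric morphism. It is therefore a formal modification, and Artin's theorem gives $p:P'\to P$.

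On the completions one checks the usual toric identities: $Rp_*\mathcal O_{P'}=\mathcal O_P$, and $p$ preserves logarithmic differentials. The same identities hold for $P'\to P''$.

The morphism $P'\to\overline M$ is constant on the fibres of $p$, so it factors through $P$. Since $p$ is proper and surjective, $P$ is proper over $\overline M$. The action of $\mathfrak G^s$ descends to $P$ by the same argument. Property (iv) passes from $P''$ to $P'$ and then to $P$, by the projection formula.

Properties (i) and (ii) are read off the toric charts, using Artin approximation for the étale local form. The coordinates $x_{ij}$ correspond to the generators of a cone that lie above the $i$-th generator of its image.

If $\widetilde\Sigma$ is centred, the cones $\sigma\times\{0\}$ identify the completion of $\mathfrak G^s$ with an open subspace of $\mathfrak P$. The closure of the zero section of $\mathcal A^s$ is then a section over $\overline M$. Its orbit map $\mathfrak G^s\to P$ is an open immersion over $M$ and after completion along the boundary. Hence it is an open immersion. □

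A compactification is determined by its type, because the closure of the diagonal in the product of two of them projects isomorphically to each. So $P$ is projective over $\overline M$ when $\widetilde\Sigma$ is polarized for some rational $\mu$, the same at all cusps.

### Proof of Theorem 1.3.

Apply Proposition 3.4 with $s=1$ at each cusp. A cone in the $s$-fold fibre product of the resulting fan is, with its lattice, a direct sum indexed by rays $b$ of $\Sigma$. The summand for $b$ is the cone over a product of $s$ unimodular simplices lying above $b$.

Choose, $U$-equivariantly in $b$, a translation-invariant total order on $\mathfrak a^*$. Give each product the corresponding staircase triangulation. These triangulations are unimodular, $G$-invariant and compatible with faces. We obtain a centred semistable fan for every $s$, over the same $\Sigma$. Lemma 4.1 concludes the proof. □

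### Proof of Theorem 1.4.

(i) Let $n$ be a combination as in Lemma 3.3(i). Apply Proposition 2.2(a) to $\mathcal T$, taking for $B'$ a single orbit of vertices, that of a colour of period $n$. This shows that $n$ is $\mu$-good.

(ii) Sufficiency follows from Proposition 3.4 and Lemma 4.1. For necessity, take $\Sigma$ so fine that the finitely many orbits of primitive vectors that are not good generate rays. Restricting a polarized semistable fan to one of these rays gives a contradiction.

(iii) Carry out the construction for the long vectors with $\mu$ the identity matrix. By (H3), the same $\mathcal T$ and the same exceptional vectors serve for every nearby $\mu$.

Choose $\mu_1\in F\otimes\mathbb R$ near $1$ with $\operatorname{Tr}(\mu_1x)\ne0$ for all $x\in F^\times$. A lattice of rank at most $3$ has an obtuse superbase. If the scalar products between its members are nonzero, its Delaunay decomposition is a Freudenthal triangulation [CS]. This applies to $\mathfrak a^*$ with each form $\operatorname{Tr}(\mu_1b^{-1}x^2)$.

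Fix a real embedding $\iota$ of $F$, and define $\mu$ by
$$\operatorname{Tr}(b^{-1}\,{}^tx\,\mu\, x)=\sum_i\operatorname{Tr}(\mu_1b^{-1}x_i^2)+\varepsilon\,\iota(b)^{-1}\sum_{i<j}\iota(x_i-x_j)^2 .$$
For $\varepsilon=0$ the Delaunay cells of $L$ are products of unimodular simplices. The second term is strictly submodular on the vertices of such a product, ordered by $\iota$. For small $\varepsilon>0$ it therefore induces the staircase triangulation.

Thus every exceptional vector, at every cusp, is $\mu$-good with $h=Q_b$. By (H3) we may take $\mu$ rational, and then scale its entries into $\mathfrak c$. Proposition 3.4 and Lemma 4.1 conclude the proof. □

**Remark 4.2.** 1) Section 3 applies to any ideal $N\subset(\mathfrak{ab})^*$. At full level $\mathfrak n$ one has $N=\mathfrak n(\mathfrak{ab})^*$. By Theorem 1.4(i), polarized semistable fans for any prescribed $\mu$ therefore exist at every full level of sufficiently large norm, with no divisibility condition.

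2) For $s\ge2$ one must in general allow non-diagonal $\mu$. If $bY=L$ and $\mu$ is diagonal, the Delaunay cells are products, so $b$ is not good.

3) Our fans are stable under $U$, and we do not claim that $\overline{\mathcal A^s}$ descends to $\mathbb Z[1/\mathrm N(\mathfrak n)]$. Descent would require stability under a larger group, which may contain $-1$ [Di, Prop. 3.3(vi)].

## 5. An obstruction to projectivity

References: [Ba], [Cl].

Lattices with non-unimodular Delaunay cells are classical; $E_8$ is an example [AN]. Here we must exclude all polarizations at once. We do so by an estimate that depends only on the minima of a lattice and its dual.

### Unimodular Delaunay triangulations.

**Proposition 5.1.** *Let $\Lambda\subset\mathbb R^d$ be a lattice, with $d\ge2$. Let $\lambda$ and $\lambda^*$ be the shortest lengths of nonzero vectors in $\Lambda$ and in its dual. Suppose $\lambda\lambda^*\ge d/\kappa$ with $\kappa\ge1$. If the Delaunay decomposition of $\Lambda$ is a unimodular triangulation, then $d\le\kappa^4(41+3\log d)$.*

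**Proof.** The covering radius $r$ satisfies $r\lambda^*\le d/2$ by [Ba], so $r\le\kappa\lambda/2$. Let $\mathcal V$ be the Voronoi cell. Put
$$D(x)=\operatorname{dist}(x,\Lambda)^2,\qquad h(x)=\min\sum_{v\in\Lambda}p_v|v-x|^2 ,$$
the minimum being over probability vectors $(p_v)$ with barycentre $x$. The function $h(x)+|x|^2$ is convex. On a Delaunay cell with centre $c$ and radius $r_c$ one has $h(x)=r_c^2-|x-c|^2$. Hence $h$ is $2r$-Lipschitz.

Write $\bar D$ and $\bar h$ for the means of $D$ and $h$ on $\mathbb R^d/\Lambda$, and put $\beta=2d/\lambda^2$. Then
$$\beta\bar D\le\beta r^2\le d\kappa^2/2 . \tag{3}$$

*Comparison of $\bar h$ and $\bar D$.* Let $x+e(x)$ be the lattice point nearest to $x$. The function $e$ is periodic with mean zero, and $|e|^2=D$. Let $z$ be a centred Gaussian vector with covariance $\theta\cdot\mathrm{Id}$, where $2\pi^2\theta\lambda^{*2}=\log d$. Put $e_1(x)=\mathbb E\,e(x+z)$. By Parseval's identity, the root mean square of $e_1$ is at most $r/d$.

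The random lattice point $x+z+e(x+z)$ has barycentre $x+e_1(x)$. Therefore
$$h(x)\le\mathbb E\,|z+e(x+z)|^2+2r|e_1(x)| .$$
Averaging over $x$ gives $\bar h\le\bar D+d\theta+2r^2/d$, whence
$$\beta(\bar h-\bar D)\le\kappa^2(1+\pi^{-2}\log d). \tag{4}$$

*An upper bound for a theta series.* Put
$$\Theta(c)=\sum_{v\in\Lambda}e^{-\beta(|c-v|^2-D(c))}.$$
If $c\in t\,\partial\mathcal V$ with $t>1$, some nonzero $v\in\Lambda$ has $2\,c\cdot v=t|v|^2$. Then $|c|^2-D(c)\ge(t-1)\lambda^2$. Unfolding the sum, the mean of $\Theta$ is at most
$$1+\int_1^\infty d\,t^{d-1}e^{-2d(t-1)}\,dt\le2. \tag{5}$$

*A lower bound.* Let $k\ge1$ be an integer. By unimodularity, every $x\in\frac1k\Lambda$ is the average of $k$ vertices $v_1,\dots,v_k$ of one Delaunay simplex, with repetitions allowed. For all $c$,
$$\sum_i|v_i-c|^2=k\big(h(x)+|x-c|^2\big).$$
Consequently
$$\Theta(c)^k\ge\sum_{x\in\frac1k\Lambda}e^{-\beta k(h(x)+|x-c|^2-D(c))}.$$

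For almost every $c$, exactly $2^d$ of these $x$ lie in $c+\frac2k\mathcal V$. Keep only those terms and apply the inequality of arithmetic and geometric means. Then take logarithms and average over $c$. By (5) and Jensen's inequality,
$$k\log2\ \ge\ d\log2-\beta k\big(h_k+4\bar D/k^2-\bar D\big),$$
where $h_k$ is the mean of $h$ on $\frac1k\Lambda/\Lambda$.

Averaging the convex function $h(x)+|x|^2$ over the cells $x+\frac1k\mathcal V$ gives $h_k\le\bar h+\bar D/k^2$. With (3) and (4) we obtain
$$d\log2\le k\log2+k\kappa^2(1+\pi^{-2}\log d)+\frac{5d\kappa^2}{2k}.$$
Take $k=\lceil8\kappa^2\rceil\le9\kappa^2$. Then
$$(\log2-5/16)\,d\le9\kappa^4(1+\log2+\pi^{-2}\log d),$$
which implies the stated bound. □

### Proof of Theorem 1.5.

At the cusp $\infty$ we have $Y=\mathfrak o$ and $N=L=\mathfrak c^*=b\mathfrak o$, with $b$ totally positive. The number $1$ is not a sum of two totally positive integers, so $b$ generates a ray of every smooth $\Sigma$. A semistable fan induces above $b$ a unimodular triangulation of $L_{\mathbb R}$, invariant under $bY=L$.

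Restrict the compactification to a disc transverse to the divisor of $b$ at a general point. We get a semistable family $P$, whose special fibre is irreducible because the vertices form a single orbit.

Suppose the compactification has a relatively ample line bundle $\mathcal L$. Its class on a smooth fibre is invariant under the monodromy of $M(\mathbb C)$. It is therefore the polarization class of a totally positive $\mu\in F$.

Let $\varphi$ interpolate $Q_b|_L$ linearly on the triangulation. By Mumford's construction, a positive multiple of $\varphi$ defines a $\mathbb Q$-line bundle $\mathcal L_\varphi$ on $P$ with the same class as $\mathcal L$ on the smooth fibres. Its degree on the curve attached to a wall is a positive multiple of the bend of $\varphi$ across that wall.

By the Clemens–Schmid sequence [Cl], the kernel of $H^2(P,\mathbb Q)\to H^2(P_t,\mathbb Q)$ is spanned by the components of the special fibre. The only component is a principal divisor, so this kernel is zero. Thus $c_1(\mathcal L_\varphi)=c_1(\mathcal L)$, and $\varphi$ is strictly convex across every wall. The triangulation is therefore the Delaunay decomposition of $(L,Q_b)$.

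This lattice is $\mathfrak o$ with the form $\operatorname{Tr}(\nu x^2)$, where $\nu=\mu b$. Its dual is $\mathfrak d^{-1}$ with the form $\operatorname{Tr}(\nu^{-1}x^2)$. The inequality of arithmetic and geometric means gives
$$\lambda^2\ge d\,\mathrm N(\nu)^{1/d},\qquad \lambda^{*2}\ge d\,\mathrm N(\nu)^{-1/d}\Delta_F^{-2/d}.$$
Hence $\lambda\lambda^*\ge d/\kappa$, and Proposition 5.1 contradicts the hypothesis on $d$. □

**Remark 5.2.** Theorem 1.5 concerns toroidal compactifications with reduced fibres. We do not decide whether a smooth, equidimensional and polarized fan always exists when multiple fibres are allowed.
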